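\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\e{\mathbf{e}}
\def\h{\mathbf{h}}
\def\uu{\mathbf{u}}
\def\P{\mathbf{\Phi}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\one{\mathbf{1}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf NP-Hardness of Stable Compressed Sensing under the Restricted Isometry Property and of Related Nonlinear Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Restricted Isometry Property (RIP) guarantees that a sparse signal is stably determined by its measurements, whatever the ratio $\kappa$ of the upper and lower isometry constants. Known efficient recovery guarantees ask for more. If the signal is $k$-sparse and the RIP is of order $tk$, they need $\kappa=O(t)$.

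We prove that a restriction of this form is necessary unless $\mathrm{NP}=\mathrm{RP}$. Once $\kappa$ exceeds a constant multiple of $t$, every polynomial time decoder must lose a factor exponential in $\kappa/t$ against the error bound of exhaustive search. Stable recovery is thus NP-hard, under randomised reductions, for matrices promised to satisfy the RIP of order $2k$ with a fixed $\delta<1$. The condition required by $\ell_1$ minimisation is optimal among all efficient algorithms up to a constant factor. The same conclusions hold for noiseless measurements of compressible signals and for low rank matrices.

The second part of the paper treats non-linear observations. Here even noiseless recovery of exactly sparse signals is hard, both for almost linear systems with large $\kappa$ and for systems that are arbitrarily close to preserving all distances.
\end{abstract}

\section{Introduction}

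A Compressed Sensing system observes a $k$-sparse vector $\x\in\R^N$ through $M$ measurements
\begin{equation}
\y=\P\x+\e,\qquad \|\e\|\leq\epsilon .
\end{equation}
The standard assumption on $\P$ is the \emph{Restricted Isometry Property} (RIP). It holds with order $K$ and constants $0<\alpha\leq\beta$ if
\begin{equation}
\alpha\|\h\|^2\leq\|\P\h\|^2\leq\beta\|\h\|^2\qquad\text{for all $K$-sparse }\h .
\end{equation}
We write $\kappa=\beta/\alpha$. After rescaling $\P$, this corresponds to the usual constant $\delta=(\kappa-1)/(\kappa+1)$.

If $K\geq2k$, then any $k$-sparse $\hat\x$ with $\|\y-\P\hat\x\|\leq\epsilon$ satisfies
\begin{equation}
\label{eq:exhaustive}
\|\hat\x-\x\|\leq2\epsilon/\sqrt\alpha .
\end{equation}
Such an $\hat\x$ can be found by trying all supports, and $\kappa$ plays no role. For efficient algorithms it does. The guarantees for $\ell_1$ minimisation \cite{CRT,Candes}, CoSaMP \cite{NT} and Iterative Hard Thresholding (IHT) \cite{BD} all require an upper bound on $\kappa$, and much work has gone into relaxing these bounds. Cai and Zhang \cite{CZ} showed that, for $K=tk$ with $t\geq4/3$, $\ell_1$ minimisation succeeds when $\delta<\sqrt{(t-1)/t}$, that is, when
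\begin{equation}
\kappa<(\sqrt t+\sqrt{t-1})^2\approx4t .
\end{equation}
This is sharp for that particular method \cite{CZ,DG}. Adaptively regularised thresholding also works for $\kappa$ up to a multiple of $t$ \cite{AS}.

Blumensath \cite{B} extended the theory to non-linear maps $\P(\cdot)$. His guiding idea is that recovery is possible because the measurement system is a bi-Lipschitz embedding of the signal set. His theorems need more than that. For IHT to work, the Jacobians $\P_{\x}$ must satisfy the RIP with $\kappa<3/2$, and the linearisation error
\begin{equation}
\label{eq:lin}
\|\P(\x_1)-\P(\x_2)-\P_{\x_1}(\x_1-\x_2)\|^2\leq C_{\mathrm{lin}}\|\x_1-\x_2\|^2
\end{equation}
must have a small constant. His result on general cost functions needs $\kappa<4/3$.

This leaves a basic question, which is already present for linear systems. \emph{Can every bi-Lipschitz embedding of the sparse vectors be inverted stably and efficiently, or do the restrictions on $\kappa$ belong to the problem itself?} We show that they belong to the problem. Unless $\mathrm{NP}=\mathrm{RP}$, the largest $\kappa$ for which a polynomial time algorithm can match \eqref{eq:exhaustive}, up to a fixed sufficiently large factor, is of order $t$. Beyond that point the loss grows at least exponentially in $\kappa/t$. We then show that neither of the two assumptions made for non-linear observations in \cite{B} can be dropped.

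To our knowledge, no NP-hardness result for recovery under a promised RIP with bounded $\kappa$ has appeared before. The reductions for sparse approximation in \cite{Nat,FKT} give no such promise. The lower bounds of \cite{ZWJ,GVV} concern the prediction error of sparse estimators and, where the signal is identifiable, rely on ill-conditioned designs. It is hard to certify the RIP \cite{BDMS,TP,Weed}, and Bhattiprolu \cite{Bha} has shown, by a quasi-polynomial reduction, that it is hard to approximate the $\ell_1$--$\ell_2$ distortion of a subspace. These results do not address decoding when the matrix is known to be good. Closest to our question is the work of Lin, Mirrokni and Woodruff \cite{LMW}. Assuming the Small-Set Expansion Hypothesis, they show that the best $k$-sparse least squares value cannot be reached efficiently with $O(k\kappa^{1-\gamma})$ non-zeros. Their matrices are well conditioned on the whole space, so ordinary least squares solves the recovery problem on their instances.

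\section{Compressed Sensing with Linear Observations}

\subsection{The Recovery Problem}

Fix integers $t\geq2$ and $\kappa\geq1$ and normalise so that $\alpha=1/\kappa$ and $\beta=1$. A \emph{decoder} is a possibly randomised algorithm that receives $(\P,\y,k,\epsilon)$, with rational entries written in binary, and returns a vector $\hat\x$, which need not be sparse. We call it \emph{$(t,\kappa,C)$-stable} if
\begin{equation}
\|\hat\x-\x\|\leq C\sqrt\kappa\,\epsilon
\end{equation}
with probability at least $2/3$ whenever $\P$ has the RIP of order $tk$ with constants $1/\kappa$ and $1$, the vector $\x$ is $k$-sparse and $\|\y-\P\x\|\leq\epsilon$. Nothing is required on other inputs.

Exhaustive search has $C=2$ for every $\kappa$. For $\kappa\leq(t-1)/4$, minimising $\|\hat\x\|_1$ subject to $\|\y-\P\hat\x\|\leq\epsilon$ gives $C=6$, by the following argument from \cite{CRT}. Split $\hat\x-\x$ into its part $\h_0$ on the support of $\x$ and blocks $\h_1,\h_2,\dots$ of $(t-1)k$ entries of decreasing magnitude. Then
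\[
\sum_{j\geq2}\|\h_j\|\leq\frac{\|\h_0\|}{\sqrt{t-1}}\leq\frac{\|\h_0+\h_1\|}{2\sqrt\kappa},
\qquad
\frac{\|\h_0+\h_1\|}{\sqrt\kappa}\leq2\epsilon+\sum_{j\geq2}\|\h_j\| .
\]
Hence $\|\h_0+\h_1\|\leq4\sqrt\kappa\,\epsilon$ and $\|\hat\x-\x\|\leq6\sqrt\kappa\,\epsilon$.

\subsection{The Main Result}

For the rest of the paper $t\geq 2$ and $\kappa$ are fixed integers such that
\begin{equation}
\label{eq:lambda}
\lambda:=\frac{\kappa}{2^{34}\,t}\geq16 .
\end{equation}
We have not tried to optimise the numerical constants.

\begin{thm}
\label{thm:main}
If there is a polynomial time $(t,\kappa,2^\lambda)$-stable decoder, then $\mathrm{NP}=\mathrm{RP}$.
\end{thm}

With $t=2$ and $\kappa=2^{39}$, for example, the theorem concerns matrices with $\delta_{2k}\leq1-2^{-39}$, a bound independent of $k$ and $N$. It follows from a construction that turns a Boolean formula into a Compressed Sensing problem.

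\begin{thm}
\label{thm:construction}
A deterministic polynomial time algorithm maps each Boolean formula $\psi$ to integers $k$ and $N$, a rational orthogonal projector $\P\in\R^{N\times N}$, a rational vector $\y$ and a rational $\epsilon\leq2^{-\lambda-4}/\sqrt\kappa$. If $\psi$ has exactly one satisfying assignment $w$, then the following hold.
\begin{enumerate}
\item[(i)] $\P$ has the RIP of order $tk$ with constants $1/\kappa$ and $1$.
\item[(ii)] $\y=\P(\x+\z)$, where $\x$ is $k$-sparse, $\|\z\|\leq\epsilon$ and $\|\z\|_1\leq2^{-\lambda-4}\sqrt k$. Both $\x$ and $\z$ can be computed from $(\psi,w)$ in polynomial time.
\item[(iii)] $w$ can be computed in polynomial time from $\psi$ and any rational $\hat\x$ with $\|\hat\x-\x\|\leq1/4$.
\end{enumerate}
\end{thm}

The same instances cover other standard forms of the problem. In (a) below, $\x_k$ is the best $k$-term approximation of $\x$.

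\begin{cor}
\label{cor:variants}
Unless $\mathrm{NP}=\mathrm{RP}$, none of the following can run in randomised polynomial time.
\begin{enumerate}
\item[(a)] \emph{(Compressible signals, no noise.)} An algorithm that, given $k$, a matrix $\P$ as in (i) and $\y=\P\x$ for an arbitrary $\x$, returns $\hat\x$ with $\|\hat\x-\x\|\leq2^\lambda k^{-1/2}\|\x-\x_k\|_1$.
\item[(b)] \emph{(Few measurements.)} A decoder that is $(t,2\kappa,2^\lambda)$-stable on inputs with $k\leq\sqrt N$ and $M\leq c\,tk\log(N/k)$, where $c$ is a suitable absolute constant.
\item[(c)] \emph{(Low rank matrices.)} A $(t,\kappa,2^\lambda)$-stable decoder for matrix recovery, defined with rank in place of sparsity and with the Frobenius norm.
\end{enumerate}
\end{cor}

\subsection{The Idea of the Construction}

The difficulty lies in (i). Reductions from satisfiability produce local linear constraints. Their null spaces tend to contain vectors concentrated on a few coordinates, which destroy the RIP (see \cite{Bha} for a discussion of this obstacle). Dense measurements, which we call \emph{checksums}, would detect these vectors. But the reduction cannot supply the values of the checksums, because they depend on the unknown solution.

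We therefore let the signal supply them. The first block of the signal encodes $w$. The second block stores the checksums of the first, together with proofs that they are correct. It is built so that the correct values have a sparse representation, whereas any deviation from them spreads over many coordinates. The second block has concentrated null vectors of its own, so a third block stores its checksums, and so on. Each block has half the amplitude of the one before. After $D$ steps the remaining checksums are small enough to be treated as noise.

If each block has a fraction $1/R$ of non-zero entries, then $\kappa$ turns out to be of order $R$, independently of $D$. The RIP of order $tk$ leaves room for about $R/t$ blocks. This is the source of the exponent $\kappa/t$.

Some ingredients have precedents. Lemma \ref{lem:switch} uses a signed version of the Sherali--Adams relaxation \cite{SA}. It follows the idea, found in \cite{GRSW,BRS}, of encoding a probabilistically checkable proof in a subspace and then evaluating random linear forms on it. Euclidean embeddings such as our checksum matrices were used in a hardness reduction in \cite{BGGLT}. The chain of certified checksums is, as far as we know, new.

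\subsection{Notation and Tools}

For a function $f$ on a finite set, $\E f$ is its average and $\av f=(\E f^2)^{1/2}$. The \emph{density} of a subset is its uniform probability. The plain norm $\|\cdot\|$ is always the Euclidean norm. We use four known facts.

\begin{enumerate}
\item[(F1)] \emph{Unique solutions} \cite{VV}. If a randomised polynomial time algorithm finds the satisfying assignment of every uniquely satisfiable formula with probability at least $1/2$, then $\mathrm{NP}=\mathrm{RP}$.

\item[(F2)] \emph{The PCP theorem}, in the witness-preserving form given by its proofs \cite{ALMSS,Dinur}. There are $\rho>0$ and a polynomial time map from circuits $\Gamma$ to formulas $\varphi$ with three literals per clause, with two properties. From $\Gamma$ and an input that it accepts, one can compute a satisfying assignment of $\varphi$ in polynomial time. If $\Gamma$ is unsatisfiable, every assignment violates at least a fraction $2\rho$ of the clauses.

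\item[(F3)] \emph{List decoding} \cite{STV}. For fixed $\theta>0$, concatenating a Reed--Solomon code with the Hadamard code gives a polynomial time encoding $w\mapsto\mathrm{Enc}(w)\in\{\pm1\}^n$, with $n$ a power of $4$. All $w$ whose encoding agrees with a given word in at least a fraction $1/2+\theta$ of the positions can be listed in polynomial time.

\item[(F4)] \emph{Four-wise independence.} If $R$ is a power of $2$, one can construct $n$ four-wise independent $\{0,1\}$-valued variables of mean $1/R$ on a uniform probability space, in time polynomial in $n$ and $R$. (Evaluate a random cubic polynomial over a field of size $2^b\geq\max(n,R)$ at $n$ points, and test whether each value lies in a fixed set of density $1/R$.)
\end{enumerate}

For a perfect square $n$, the \emph{checksum matrix} $G$ has $n$ columns and one row for each point of a probability space carrying $n$ four-wise independent uniform signs. The row lists those signs divided by $\sqrt n$. Expanding the moments, as in \cite{Berger}, gives
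\begin{equation}
\label{eq:moments}
\av{Gf}=\av f,\qquad \E (Gf)^4\leq3\av f^4,\qquad \max_i|(Gf)_i|\leq\sqrt n\,\av f ,
\end{equation}
where the last bound is the Cauchy--Schwarz inequality. The same inequality shows that a set $B$ of rows of density at most $1/12$ has $\E[(Gf)^2\one_B]\leq\sqrt{3/12}\,\av f^2$. For such $B$ we therefore have
\begin{equation}
\label{eq:erasure}
\E[(Gf)^2\one_{B^c}]\geq\tfrac12\av f^2 .
\end{equation}

We will verify the RIP through the null space.

\begin{lem}
\label{lem:angle}
Let $\P$ be an orthogonal projector and let $\A$ be a non-empty set closed under multiplication by scalars. Then $\|\P\h\|^2\geq\alpha\|\h\|^2$ for all $\h\in\A$ if and only if $\mathrm{dist}(f,\A)^2\geq\alpha\|f\|^2$ for all $f\in\ker\P$.
\end{lem}
\begin{proof}
Each statement says that $\langle\h,f\rangle^2\leq(1-\alpha)\|\h\|^2\|f\|^2$ for all $\h\in\A$ and $f\in\ker\P$.
\end{proof}

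\subsection{Subspaces that Certify a Statement}

The next lemma attaches a subspace to each circuit in a list. A satisfiable circuit can produce a non-zero mean with a sparse vector. If unsatisfiable circuits, even acting together, produce a noticeable mean, then the vector has to be spread out.

\begin{lem}
\label{lem:switch}
Fix $\eta>0$ and $p=1/R$, where $R\geq2$ is a power of $2$. A polynomial time algorithm maps any list of circuits $(\Gamma_v)_{v\in V}$ to a finite set $\Omega$ and to subspaces $W_v\subset\R^\Omega$, given by rational spanning sets, with the following properties.
\begin{enumerate}
\item[(a)] From $v$ and an input accepted by $\Gamma_v$, one can compute in polynomial time a $\{0,1\}$-valued $h\in W_v$ with $\E h=p$.
\item[(b)] Let $V_0$ be the set of $v$ for which $\Gamma_v$ is unsatisfiable, and let $g\in\sum_{v\in V_0}W_v$. Then either $|\E g|\leq\eta\av g$, or $|g|\geq|\E g|/2$ on a set of density at least $1/32$.
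\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction.} Apply (F2) to each $\Gamma_v$. Repeat the clause lists cyclically until all formulas $\varphi_v$ have the same number $m$ of clauses. Complete copies fill at least half of each list. So for $v\in V_0$, every assignment violates at least $\rho m$ clauses of $\varphi_v$. Let
\[
s=\lceil512/(\rho p\eta^2)\rceil,\qquad \Sigma=\{0,1\}^3 .
\]

For an assignment $\zeta$ to the variables of $\varphi_v$, let $\zeta|_c\in\Sigma$ list the truth values of the three literals of clause $c$. Thus $c$ is violated exactly when $\zeta|_c=000$. For $T=(c_1,\dots,c_\ell)\in[m]^\ell$ and $a\in\Sigma^\ell$ put
\[
I_{v,T,a}(\zeta)=\prod_{i=1}^\ell\one[\zeta|_{c_i}=a_i].
\]
This function on the Boolean cube has degree at most $3\ell$. Let $\mathcal L_v$ be the space of linear functionals $\Lambda$ on the functions of degree at most $3(s+1)$ such that
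\begin{equation}
\label{eq:vanish}
\Lambda(I_{v,T,a})=0\qquad\text{whenever $T\in[m]^{s+1}$ and some $a_i=000$.}
\end{equation}
As $s$ is constant, this is a linear system of polynomial size.

A \emph{label} is a pair $(v,a)$ with $a\in\Sigma^s\cup\Sigma^{s+1}$. By (F4), take four-wise independent $\{0,1\}$-valued variables $\xi_{v,a}$ of mean $p$, one for each label, on a space $\Omega_0$. Let $\Omega=\{s,s+1\}\times[m]^{s+1}\times\Omega_0$. The subspace $W_v$ consists of the functions
\[
(\ell,T,\omega)\ \longmapsto\ \sum_{a\in\Sigma^\ell}\Lambda(I_{v,T_{\leq\ell},a})\,\xi_{v,a}(\omega),\qquad\Lambda\in\mathcal L_v,
\]
where $T_{\leq\ell}$ consists of the first $\ell$ entries of $T$.

\emph{Proof of (a).} Let $\Lambda$ be evaluation at the satisfying assignment provided by (F2). For each $(\ell,T)$ the sum is then a single variable $\xi_{v,a}$.

\emph{Proof of (b).} Let $g$ come from functionals $\Lambda_v$, $v\in V_0$. For a tuple $T$ of length $s$ or $s+1$, define the vector $X_T$ by $X_T(v,a)=\Lambda_v(I_{v,T,a})$, $v\in V_0$. Its entries sum to $\mu=\sum_{v\in V_0}\Lambda_v(1)$ for every $T$, so $\E g=p\mu$. Suppose that $|\E g|>\eta\av g$, and rescale so that $\mu=1$. Then $\av g<p/\eta$.

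Given $\ell=s+1$ and $T$, the variance of $g$ is $p(1-p)\|X_T\|^2\geq p\|X_T\|^2/2$. The event $\ell=s+1$ has probability $1/2$, so
\begin{equation}
\label{eq:energy}
\E_{T\in[m]^{s+1}}\|X_T\|^2\leq4p/\eta^2 .
\end{equation}

\emph{Step 1: few positions are split.} Fix $T\in[m]^{s+1}$. Call a label \emph{large} if $|X_T(v,a)|\geq p/8$. Call a position $i$ \emph{split} if there are large labels $(v,a)$ and $(v,a')$ such that $a$ and $a'$ differ exactly in position $i$.

We count split positions by an argument of Bondy \cite{Bondy}. Choose one such pair for each split position and view it as an edge between large labels. This graph has no cycle, because going round a cycle would change some position exactly once. So there are at most as many split positions as large labels, and hence at most $64\|X_T\|^2/p^2$.

Permuting the entries of $T$ permutes the split positions in the same way. Together with \eqref{eq:energy}, this gives
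\begin{equation}
\label{eq:split}
\Pr_{T\in[m]^{s+1}}[\text{position $s+1$ is split}]\leq\frac{256}{p\eta^2(s+1)}\leq\frac\rho2 .
\end{equation}

\emph{Step 2: a heavy entry forces splitting.} Call $T\in[m]^s$ \emph{heavy} if $|X_T(v,a)|\geq p$ for some $(v,a)$. Fix such $T,v,a$ and write $I=I_{v,T,a}$. For each variable $\zeta_j$ of $\varphi_v$, the two numbers $\Lambda_v(I\cdot\one[\zeta_j=0])$ and $\Lambda_v(I\cdot\one[\zeta_j=1])$ sum to $X_T(v,a)$. We can therefore choose a value $\zeta^*_j$ with
\begin{equation}
\label{eq:majority}
|\Lambda_v(I\cdot\one[\zeta_j=\zeta_j^*])|\geq p/2 .
\end{equation}

Since $v\in V_0$, the assignment $\zeta^*$ violates at least $\rho m$ clauses. Let $c$ be one of them, and put $Y_b=X_{(T,c)}(v,(a,b))$ for $b\in\Sigma$. These eight numbers sum to $X_T(v,a)$, and $Y_{000}=0$ by \eqref{eq:vanish}. Hence $|Y_b|\geq p/8$ for some $b\neq000$. Choose $r$ with $b_r=1$.

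The $r$-th literal of $c$ is false under $\zeta^*$. If $\zeta_j$ is its variable, the four numbers $Y_{b'}$ with $b'_r=0$ therefore sum to $\Lambda_v(I\cdot\one[\zeta_j=\zeta_j^*])$. By \eqref{eq:majority}, one of them has modulus at least $p/8$. As $b'\neq b$, position $s+1$ of $(T,c)$ is split.

Comparing with \eqref{eq:split}, we conclude that at most half of the tuples in $[m]^s$ are heavy.

\emph{Step 3: without a heavy entry, $g$ is spread.} Condition on $\ell=s$ and on a tuple $T$ of first $s$ clauses that is not heavy. Then $g=p+Z$, where
\[
Z=\sum_{v,a}X_T(v,a)(\xi_{v,a}-p),\qquad\sigma^2:=\E Z^2=p(1-p)\|X_T\|^2 .
\]
All coefficients are less than $p$ in modulus, and $|\E(\xi_{v,a}-p)^j|\leq p(1-p)$ for $j\geq2$. Four-wise independence gives $|\E Z^3|\leq p\sigma^2$ and $\E Z^4\leq3\sigma^4+p^2\sigma^2$. Therefore
\[
\E g^4\leq p^4+11p^2\sigma^2+3\sigma^4\leq4(p^2+\sigma^2)^2=4(\E g^2)^2 .
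\]
By the Paley--Zygmund inequality, $g^2\geq\E g^2/4\geq p^2/4$ with conditional probability at least $9/64>1/8$.

Removing the conditioning, $|g|\geq p/2$ on a subset of $\Omega$ of density at least $\frac12\cdot\frac12\cdot\frac18=\frac1{32}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:construction}}

Let $R$ be the largest power of $4$ with $2^{18}R\leq\kappa$, and define
\begin{equation}
\label{eq:parameters}
p=\frac1R,\qquad\eta^2=\frac1{320R},\qquad D=\Big\lfloor\frac R{2^{13}t}\Big\rfloor-1,\qquad\epsilon=\frac{2^{-D}}{\sqrt R}.
\end{equation}
Since $R>\kappa/2^{20}$, we have $D\geq2\lambda-2\geq\lambda+4$ and $\epsilon\leq2^{12-2\lambda}/\sqrt\kappa\leq2^{-\lambda-4}/\sqrt\kappa$.

\paragraph{The blocks.}
For $j=0,\dots,D$ we construct from $\psi$ a perfect square $n_j$, an integer $d_j$ and a procedure. The procedure maps a satisfying assignment $w$ to a vector $u^j=u^j(w)$ such that
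\begin{equation}
\label{eq:invariant}
u^j\in d_j^{-1}\Z^{n_j},\qquad\av{u^j}=1,\qquad\text{the support of $u^j$ has density at most $p$.}
\end{equation}
For $j=0$, take the code in (F3) with $\theta=1/4$ and length $n$. Put $n_0=Rn$, $d_0=1$ and
\[
u^0=\sqrt R\,(\mathrm{Enc}(w),0,\dots,0).
\]

For $1\leq j\leq D+1$, let $G_j$ be the checksum matrix with $n_{j-1}$ columns, and let $M_j$ be its number of rows. For $1\leq j\leq D$ put $d_j=d_{j-1}\sqrt{n_{j-1}}$. By \eqref{eq:moments} and \eqref{eq:invariant}, every entry of $G_ju^{j-1}$ lies in
\[
V_j=d_j^{-1}\Z\cap[-\sqrt{n_{j-1}},\sqrt{n_{j-1}}\,].
\]
For $i\in[M_j]$ and $v\in V_j$, let $\Gamma^j_{i,v}$ be a circuit that accepts $w$ exactly when
\[
\text{$w$ satisfies $\psi$}\quad\text{and}\quad(G_ju^{j-1}(w))_i=v .
\]
Apply Lemma \ref{lem:switch} to the list of all these circuits to obtain a set $\Omega_j$ and subspaces $W^j_{i,v}$. Repeating every point of $\Omega_j$ equally often preserves the lemma, so we may assume that $n_j:=2M_j|\Omega_j|$ is a perfect square.

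We view a vector $f\in\R^{n_j}$ as a family of functions $f_{i,0},f_{i,1}\in\R^{\Omega_j}$, $i\in[M_j]$. Given $w$, let $v_i=(G_ju^{j-1})_i$, let $h_i\in W^j_{i,v_i}$ be the vector from Lemma \ref{lem:switch}(a), and set
\[
u^j_{i,0}=\sqrt R\,h_i,\qquad u^j_{i,1}=\sqrt R\,v_ih_i .
\]
Then $\av{u^j}^2=\E_i(1+v_i^2)/2=1$ by \eqref{eq:moments}, and \eqref{eq:invariant} holds.

The numbers $n_j$ and $d_j$, the circuit sizes and the running times at stage $j$ are polynomial in those at stage $j-1$. Since $D$ is constant, all of them are polynomial in the size of $\psi$. The circuits and subspaces are constructed without knowing $w$.

\paragraph{The linear constraints.}
Put $n_{D+1}=M_{D+1}$. Let $\mathcal S$ be the affine space of all $f=(f^0,\dots,f^{D+1})$, $f^j\in\R^{n_j}$, such that for $1\leq j\leq D$ and $i\in[M_j]$,
\begin{align}
&f^j_{i,0}=\sum_{v\in V_j}g^j_{i,v},\quad f^j_{i,1}=\sum_{v\in V_j}v\,g^j_{i,v}\quad\text{for some }g^j_{i,v}\in W^j_{i,v},\label{eq:c1}\\
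&\E f^j_{i,0}=2^{-j}/\sqrt R,\label{eq:c2}\\
&\E f^j_{i,1}=(G_jf^{j-1})_i/(2\sqrt R),\label{eq:c3}
\end{align}
and such that
\begin{equation}
\label{eq:c4}
f^{D+1}=G_{D+1}f^D/\sqrt R .
\end{equation}
Let $\mathcal K$ be the linear space obtained by replacing the right hand side of \eqref{eq:c2} by zero. Direct substitution, using $\E h_i=1/R$, shows that $\mathcal S$ contains
\begin{equation}
\label{eq:planted}
f_*=\big(u^0,\ 2^{-1}u^1,\ \dots,\ 2^{-D}u^D,\ \epsilon\,G_{D+1}u^D\big).
\end{equation}

The central point is that no element of $\mathcal K$ is concentrated on a small set.

\begin{lem}
\label{lem:spread}
Assume that $\psi$ has exactly one satisfying assignment. Let $f\in\mathcal K$. For $0\leq j\leq D+1$, let $U_j$ be a set of density at most $2^{-12}$ among the coordinates of block $j$, and put $\tau_j=\av{f^j\one_{U_j^c}}$. Then
\[
\sum_{j=0}^{D+1}\av{f^j}^2\leq2^{17}R\sum_{j=0}^{D+1}\tau_j^2 .
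\]
\end{lem}

\begin{proof}
Fix $1\leq j\leq D$. Let $v_i=(G_ju^{j-1})_i$ be the true checksums and let $\nu=G_jf^{j-1}$. By \eqref{eq:c1},
\[
g_i:=f^j_{i,1}-v_if^j_{i,0}\ \in\ \sum_{v\neq v_i}W^j_{i,v}.
\]
Since the satisfying assignment is unique, $\Gamma^j_{i,v}$ is unsatisfiable for every $v\neq v_i$. So Lemma \ref{lem:switch}(b) applies to $g_i$. Also $\E f^j_{i,0}=0$, so \eqref{eq:c3} gives $\E g_i=\nu_i/(2\sqrt R)$.

Let $B_i$ be the set of $\omega\in\Omega_j$ for which $(i,0,\omega)$ or $(i,1,\omega)$ lies in $U_j$. Call $i$ \emph{good} if $B_i$ has density at most $1/64$ and $|v_i|\leq3$. The average density of $B_i$ is at most $2^{-11}$, and $\E_iv_i^4\leq3$ by \eqref{eq:moments}. By Markov's inequality, the fraction of indices that are not good is at most $1/32+1/27<1/12$.

Let $i$ be good. In the second case of Lemma \ref{lem:switch}(b), we have $|g_i|\geq|\E g_i|/2$ on a subset of $B_i^c$ of density at least $1/64$ in $\Omega_j$. In both cases, therefore,
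\[
\nu_i^2=4R\,(\E g_i)^2\leq4R\big(\eta^2\av{g_i}^2+256\,\av{g_i\one_{B_i^c}}^2\big).
\]
Moreover $g_i^2\leq10\big((f^j_{i,0})^2+(f^j_{i,1})^2\big)$ pointwise, because $|v_i|\leq3$. Averaging over $i$ and using \eqref{eq:erasure},
\[
\tfrac12\av{f^{j-1}}^2\leq\E_i\big[\nu_i^2\one[i\text{ good}]\big]\leq80R\big(\eta^2\av{f^j}^2+256\,\tau_j^2\big).
\]
By the choice of $\eta$, this gives
\begin{equation}
\label{eq:chain}
\av{f^{j-1}}^2\leq\tfrac12\av{f^j}^2+2^{16}R\,\tau_j^2\qquad(1\leq j\leq D).
\end{equation}

For the last two blocks, \eqref{eq:c4}, \eqref{eq:moments} and \eqref{eq:erasure} give $\av{f^D}^2=R\av{f^{D+1}}^2$ and $\av{f^{D+1}}^2\leq2\tau_{D+1}^2$. Hence
\begin{equation}
\label{eq:end}
\av{f^D}^2+\av{f^{D+1}}^2\leq4R\,\tau_{D+1}^2 .
\end{equation}
Let $S=\sum_j\av{f^j}^2$. Adding \eqref{eq:end} to all the inequalities \eqref{eq:chain} gives $S\leq S/2+2^{16}R\sum_j\tau_j^2$, which proves the lemma.
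\end{proof}

\paragraph{The instance.}
It remains to give all blocks the same length. Let
\[
N_0=(n_0n_1\cdots n_{D+1})^2,\qquad N=(D+2)N_0,\qquad k=(D+1)N_0/R .
\]
Here $k$ is an integer because $R$ divides $n_0$. Let $J$ be the linear map that repeats each coordinate of block $j$ exactly $N_0/n_j$ times and divides by $\sqrt{N_0}$. Then $Jf\in\R^N$ and $\|Jf\|^2=\sum_j\av{f^j}^2$.

Let $\P$ be the orthogonal projector with kernel $J\mathcal K$, and let $\y=\P Jf$ for any $f\in\mathcal S$. The choice of $f$ does not matter. If $\mathcal S$ is empty, we take $\y=0$. Gaussian elimination computes $\P$ and $\y$ from $\psi$ in polynomial time. From now on $\psi$ has exactly one satisfying assignment.

\paragraph{Proof of (i).}
Let $f\in\mathcal K$ and let $U\subset[N]$ have at most $tk$ elements. By \eqref{eq:parameters}, $tk\leq2^{-13}N_0$. Let $U_j$ consist of the coordinates of block $j$ that have at least half of their copies in $U$. Then $U_j$ has density at most $2^{-12}$, and Lemma \ref{lem:spread} gives
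\[
\|(Jf)\one_{U^c}\|^2\geq\frac12\sum_j\tau_j^2\geq\frac{\|Jf\|^2}{2^{18}R}\geq\frac{\|Jf\|^2}\kappa .
\]
Lemma \ref{lem:angle}, applied to the $tk$-sparse vectors, gives the lower RIP bound. The upper bound holds for any orthogonal projector.

\paragraph{Proof of (ii).}
Write $Jf_*=\x+\z$, where $\x$ contains blocks $0,\dots,D$ of \eqref{eq:planted} and $\z$ contains the last block. By \eqref{eq:invariant}, $\x$ is $k$-sparse. By \eqref{eq:moments}, $\|\z\|=\epsilon$. Finally,
\[
\|\z\|_1\leq\sqrt{N_0}\,\epsilon=2^{-D}\sqrt{N_0/R}\leq2^{-\lambda-4}\sqrt k .
\]

\paragraph{Proof of (iii).}
Each of the $n$ symbols of $\mathrm{Enc}(w)$ appears in $\x$ as a constant group of coordinates with squared norm $1/n$. Estimate the symbol by the sign of the sum of $\hat\x$ over this group. A wrong estimate contributes at least $1/n$ to $\|\hat\x-\x\|^2$, so at most $n/16$ estimates are wrong. The list in (F3) therefore contains $w$, and we find it by evaluating $\psi$. This completes the proof of Theorem \ref{thm:construction}. \qed

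\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:variants}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ be uniquely satisfiable and run the decoder on the instance of Theorem \ref{thm:construction}. The input is admissible, by (i) and because $\|\y-\P\x\|=\|\P\z\|\leq\epsilon$. With probability at least $2/3$,
\[
\|\hat\x-\x\|\leq2^\lambda\sqrt\kappa\,\epsilon\leq1/16 .
\]
We then obtain $w$ from (iii), and (F1) gives $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:variants}]
In each case it is enough to find a vector within $1/4$ of $\x$ with probability at least $1/2$.

(a) Apply the algorithm to the signal $\x+\z$. Its best $k$-term approximation error in $\ell_1$ is at most $\|\z\|_1$. So the output is within $1/16+\epsilon\leq1/4$ of $\x$.

(b) Replace $\P$ by the $N^2\times N^2$ block diagonal matrix $\P'=\mathrm{diag}(\P,\mathbf I)$ and pad $\x$, $\z$ and $\y$ with zeros. This preserves the RIP. Let $\mathbf Q$ be an $M\times N^2$ matrix with independent uniform entries $\pm M^{-1/2}$, where $M$ is a perfect square.

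The standard net argument \cite[Lemma 5.1]{BDDW} gives absolute constants $c_1,c_2>0$ with the following property. On any fixed subspace of dimension at most $tk$, the matrix $\mathbf Q$ changes all squared norms by a factor in $[3/4,5/4]$, except with probability $\exp(c_1tk-c_2M)$. We take a union bound over the line through $\P'\z$ and the images under $\P'$ of all $tk$-dimensional coordinate subspaces. For some $M=O(tk\log(N^2/k))$ the total failure probability is at most $1/6$.

Outside this event, $\frac56\mathbf Q\P'$ has the RIP of order $tk$ with constants $1/(2\kappa)$ and $1$, and the observation $\frac56\mathbf Q\y$ has noise of norm at most $\epsilon$. When the decoder succeeds, its error is at most $2^\lambda\sqrt{2\kappa}\,\epsilon<1/4$.

(c) Use the orthogonal projector on $N\times N$ matrices whose kernel is $\{\mathrm{diag}(f):f\in\ker\P\}$. By the Eckart--Young theorem, the distance from $\mathrm{diag}(f)$ to the matrices of rank at most $tk$ equals the distance from $f$ to the $tk$-sparse vectors. Two applications of Lemma \ref{lem:angle} show that this projector has the rank version of the RIP, with the same order and constants. It maps $\mathrm{diag}(\x+\z)$ to $\mathrm{diag}(\y)$, and $\mathrm{diag}(\x)$ has rank at most $k$. The diagonal of the decoder's output is thus within $1/16$ of $\x$.
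\end{proof}

\section{Non-Linear Observations and Non-Linear Optimisation}

We now turn to the setting of \cite{B}. The measurement system is a continuously differentiable map $\P(\cdot)$ with Jacobian $\P_\x$. An algorithm receives $k$ and $\y$, and may evaluate the map and its Jacobian at rational points. Its running time may be polynomial in $N$ and in the length of its input. The maps constructed below can be evaluated exactly in polynomial time, so the results also hold if the algorithm is given a program for them.

\subsection{Hardness without Noise}

The guarantee in \cite{B} assumes both a small ratio $\beta/\alpha$ and a small constant in \eqref{eq:lin}. Our second main result shows that neither is enough without the other.

\begin{thm}
\label{thm:nonlinear}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomised polynomial time algorithm recovers every $k$-sparse $\x$ with $\|\x\|\leq2$ to within $1/4$ from noiseless observations $\y=\P(\x)$, for either of the following classes.
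\begin{enumerate}
\item[(a)] Maps whose Jacobians all have the RIP of order $tk$ with constants $1/(2\kappa)$ and $2$, and which satisfy \eqref{eq:lin} on $\R^N$ with $C_{\mathrm{lin}}=4^{-\lambda}/\kappa$.
\item[(b)] For any fixed $0<\delta<1$, maps that satisfy
\[
(1-\delta)\|\x_1-\x_2\|\leq\|\P(\x_1)-\P(\x_2)\|\leq(1+\delta)\|\x_1-\x_2\|\qquad\text{for all }\x_1,\x_2\in\R^N .
\]
\end{enumerate}
\end{thm}

In (b), all singular values of all Jacobians lie in $[1-\delta,1+\delta]$.

There is a corresponding limit for optimisation. The cost $F(\x)=\|\y-\P\x\|^2$ has the Restricted Strict Convexity Property of \cite{B},
\begin{equation}
\label{eq:rsc}
\alpha\|\h\|^2\leq F(\x+\h)-F(\x)-\langle\nabla F(\x),\h\rangle\leq\beta\|\h\|^2\qquad\text{for all $tk$-sparse }\h,
\end{equation}
exactly when $\P$ has the RIP of order $tk$ with these constants.

\begin{cor}
\label{cor:optimisation}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomised polynomial time algorithm finds, for every least squares cost satisfying \eqref{eq:rsc} with $\beta/\alpha\leq\kappa$, a $(t-1)k$-sparse $\hat\x$ with
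\[
F(\hat\x)\leq4^\lambda\min\{F(\x):\x\text{ is $k$-sparse}\}.
\]
\end{cor}

\subsection{Proofs of Theorem \ref{thm:nonlinear} and Corollary \ref{cor:optimisation}}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Let $\psi$ have the unique satisfying assignment $w$. By (F1), it is enough to find $w$ using the supposed algorithm.

(a) Write $\overline\P$ for the projector of Theorem \ref{thm:construction}, and let $\x,\z,\y$ be as there. By \eqref{eq:planted}, $\|\x\|\leq2$. Let $\chi(q)=\max(1-q,0)^2$ and define
\[
\P(\x')=\overline\P\x'+\chi\big(16\|\x'-\x\|^2\big)\,\overline\P\z .
\]
Then $\P(\x)=\y$. The gradient of the scalar factor has norm at most $\max_{0\leq q\leq1}16(1-q)\sqrt q<8$. Every Jacobian is therefore within $8\epsilon\leq2^{-\lambda-1}/\sqrt\kappa$ of $\overline\P$ in operator norm. This gives the stated RIP. Integrating along a segment gives \eqref{eq:lin} with $C_{\mathrm{lin}}=4^{-\lambda}/\kappa$.

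To evaluate the map and its Jacobian at $\x'$, run the procedure of Theorem \ref{thm:construction}(iii) on $\x'$. If it finds $w$, we compute $\x$ and $\z$ and use the formula. If it does not, then $\|\x'-\x\|>1/4$ and the map agrees with $\overline\P$ near $\x'$. We can thus run the recovery algorithm in polynomial time, and its output yields $w$.

(b) Choose a continuously differentiable piecewise polynomial $\tau:[0,1]\to[0,1]$ with rational coefficients and breakpoints, and a rational $\gamma>0$, such that
\[
\tau=0\text{ on }[0,\gamma^2],\qquad\tau(1/2)=1,\qquad|q\,\tau'(q)|\leq\delta/8 .
\]
For example, average $L=\lceil24/\delta\rceil$ cubic steps, the $j$-th rising from $0$ to $1$ on $[2^{-j-1},2^{-j}]$, and take $\gamma=2^{-L}$.

Use (F3) with $\theta=\gamma^2/8$. Let $k=n$ and $N=n^2$, and let $\uu\in\R^N$ be $\mathrm{Enc}(w)/\sqrt n$ padded with zeros. Put
\[
q(\x)=\frac{\langle\x,\uu\rangle^2}{1+\|\x\|^2},\qquad\phi(\x)=2\arctan\tau(q(\x)).
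\]
View $\R^N$ as a subspace of $\R^{N+1}$ and let $\y$ be the last coordinate vector. Define $\P(\x)$ by rotating $\x$ through the angle $\phi(\x)$ in the plane spanned by $\uu$ and $\y$, from $\uu$ towards $\y$. Since $\phi(\uu)=\pi/2$, we have $\P(\uu)=\y$.

Differentiation gives $|\langle\x,\uu\rangle|\,\|\nabla q(\x)\|\leq4q(\x)$, and hence $|\langle\x,\uu\rangle|\,\|\nabla\phi(\x)\|\leq\delta$. We claim that, if $|\langle\x_2,\uu\rangle|\leq|\langle\x_1,\uu\rangle|$, then
\begin{equation}
\label{eq:rotation}
|\langle\x_2,\uu\rangle|\,|\phi(\x_1)-\phi(\x_2)|\leq\delta\|\x_1-\x_2\| .
\end{equation}
When the two inner products have the same sign, this follows by integrating along the segment from $\x_2$ to $\x_1$. Otherwise, first reflect $\x_2$ in $\uu^\perp$, which keeps $\phi(\x_2)$ and does not increase the distance to $\x_1$. Now $\P(\x_1)-\P(\x_2)$ differs from a rotation of $\x_1-\x_2$ by a vector whose norm is at most the left hand side of \eqref{eq:rotation}. So the map belongs to class (b).

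It remains to evaluate the map without knowing $w$. Suppose $q(\x)>\gamma^2$. Let $f$ consist of the first $n$ coordinates of $\x$, scaled so that $\av f=1$, and let $c=\mathrm{Enc}(w)$. Then
\[
\gamma\leq|\E[cf]|=\Big|\int_0^\infty\E\big[c\cdot\mathrm{sign}(f)\one[|f|>r]\big]\,dr\Big| .
\]
By Chebyshev's inequality, the range $r>2/\gamma$ contributes at most $\gamma/2$. So for some $r$ the integrand has modulus at least $\gamma^2/4$. Fill the zeros of $\mathrm{sign}(f)\one[|f|>r]$ either all with $+1$ or all with $-1$. One of these two words, or its negative, agrees with $c$ in at least a fraction $1/2+\gamma^2/8$ of the positions. There are at most $n$ thresholds to try, so (F3) finds $w$ in polynomial time.

We run this search at every query point. If it finds $w$, we evaluate the map and its Jacobian exactly, since $\cos\phi$ and $\sin\phi$ are rational functions of $\tau$. If it does not, then $q(\x)\leq\gamma^2$, so $\P(\x)=\x$ and the Jacobian is the inclusion of $\R^N$ in $\R^{N+1}$. Finally, the signs of any vector within $1/4$ of $\uu$ agree with $c$ in at least a fraction $15/16$ of the first $n$ positions, so the output of the algorithm yields $w$.
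\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimisation}]
On the instance of Theorem \ref{thm:construction}, the minimum is at most $\epsilon^2$. The vector $\hat\x-\x$ is $tk$-sparse, so
\[
\|\hat\x-\x\|\leq\sqrt\kappa\,\|\P(\hat\x-\x)\|\leq\sqrt\kappa\,(2^\lambda+1)\epsilon\leq1/8 .
\]
Now apply (iii) and (F1).
\end{proof}

\subsection{What Do These Results Leave Open?}

For linear systems, Theorem \ref{thm:main} needs a perturbation, either noise or a tail in the signal. The perturbation is exponentially small in $\kappa/t$, but it is not zero. We have not shown that recovering an exactly sparse signal from exact linear measurements is NP-hard under the RIP. Nor have we excluded, for fixed $t$ and $\kappa$, an efficient decoder whose constant $C$ is much larger than $2^\lambda$. Both limitations have the same cause: each further block of checksums uses up part of the sparsity budget.

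The threshold is located only up to a constant factor, between roughly $4t$ and $2^{38}t$. In particular, the largest $\delta_{2k}$ that permits efficient stable recovery is not determined. Finally, all results here concern the worst case over systems satisfying the stated conditions. They make no claim about typical random matrices or random noise.

\section{Conclusions}

A bi-Lipschitz embedding of the sparse vectors always has a stable inverse, but unless $\mathrm{NP}=\mathrm{RP}$ no efficient algorithm can compute this inverse with comparable accuracy. For an RIP of order $tk$, the transition occurs when the ratio of the isometry constants is of order $t$. Below it, $\ell_1$ minimisation matches the error bound of exhaustive search up to a constant. Above it, every efficient method loses a factor exponential in $\kappa/t$, for sparse vectors and for low rank matrices alike.

For non-linear systems the difficulty is present even without noise. Efficient recovery is guaranteed neither by near-linearity with a bounded but large $\kappa$, nor by near-preservation of distances. Both kinds of assumption made in the analysis of non-linear Iterative Hard Thresholding thus reflect limits on all efficient algorithms.

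\end{document}
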